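\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\newcommand{\GeV}{\;\mathrm{GeV}}
\newcommand{\TeV}{\;\mathrm{TeV}}
\newcommand{\cm}{\;\mathrm{cm}}
\newcommand{\Li}{\mathrm{Li}_2}

\title{Radiative corrections and a sum rule for resonant
antineutrino-electron annihilation into hadrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Electron antineutrinos of $0.2$ to $3$ TeV annihilate on electrons into
$\rho$, $K^*$, $a_1$ and heavier mesons. These cross sections have been
calculated only in Born approximation. We show that a weighted energy
integral of the total hadronic cross section is fixed by $\tau$ branching
fractions, with no pure QCD correction and, at order $\alpha$, no logarithm
of $m_e$ or $M_Z$. We calculate the remaining correction through order
$\alpha\alpha_s$. In units of the hadronic $\tau$ decay ratio it is
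$(\alpha/\pi)(181/72-\pi^2/6-3\alpha_s/4\pi)$, and quark-hadron duality is
needed only for this small term. The integral equals
$(2.656\pm0.009)\cdot10^{-38}$ cm$^2$, half of which comes from states other
than $\rho$ and $K^*$. We also obtain the continuum cross section through
order $\alpha\alpha_s$, and find that radiation lowers the $\rho$ and $K^*$
peaks by $4\%$ and $7\%$.
\end{abstract}

\section{Antineutrino reactions on electrons.}

TeV neutrinos are now recorded both in telescopes and in the forward detectors
of the LHC, and a muon collider would supply far more intense beams. Electrons
are attractive targets for flux measurements, since no nuclear structure is
involved. We write $s=2m_eE_\nu$ and $L=\ln(s/m_e^2)$. The following
annihilation reactions have been studied.

1. For $\bar\nu_ee^-\to\bar\nu_\mu\mu^-$ at $s\gg m_\mu^2$ the
photon-inclusive cross section is \cite{tomalak}
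\begin{equation}
\sigma_\mu=\frac{G_F^2s}{3\pi}\Big(1+\frac\alpha\pi\,d_V\Big),\qquad
d_V=-\frac23L+\frac{43}{24}-\frac{\pi^2}6 .
\label{mu}
\end{equation}

2. Meson pair production was calculated by Lichard \cite{lichard}, and its
connection with $\tau$ decay was noted in \cite{bigi}. Paschos and Lalakulich
\cite{pl} proposed the $\rho$ and $K^*$ resonances as a means of counting
cosmic $\bar\nu_e$. They lacked the couplings of the heavier mesons. The most
detailed later study, by Brdar, de Gouv\^ea, Machado and Plestid \cite{brdar},
uses Breit--Wigner formulas and a pion form factor good to about $10\%$. None
of these calculations contains radiative corrections.

3. For annihilation into quarks, Gauld \cite{gauld} computed the $O(\alpha)$
and $O(\alpha_s)$ corrections numerically, from $10\TeV$ through the Glashow
resonance. The mixed term was included there only by multiplying the two.

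More is known about the related decay ratio
$R_\tau=\Gamma(\tau\to\nu\,\mathrm{hadrons})/\Gamma(\tau\to\nu e\bar\nu)$.
Its electroweak correction for massless quarks is the factor \cite{bl}
\begin{equation}
1+\frac\alpha\pi\Big(\ln\frac{M_Z^2}{m_\tau^2}+\frac5{12}\Big),
\label{bl}
\end{equation}
and its $O(\alpha\alpha_s)$ correction has recently been computed \cite{chen}.

Here we sum the annihilation cross section over all resonances without a
hadronic model, and include radiative corrections through $O(\alpha\alpha_s)$,
with photon exchange between the electron and the hadrons. The main result is
the sum rule (\ref{rule}) with the correction (\ref{main}). Throughout, the
target electron is free, unpolarized and at rest, photons are summed over, and
powers of $m_e^2/s$ and $s/M_W^2$ are dropped.

\section{Resonant annihilation with photon emission.}

Let $\Pi^{(1)}$ be the spin-one part of the two-point function of the hadronic
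$V-A$ current $J$, CKM factors included, and let
$R(s)=6\pi\,\mathrm{Im}\,\Pi^{(1)}(s)$, so that $R\simeq3$ for free quarks.
A massless lepton current couples only to spin one. The Born cross section
and the $\tau$ ratio \cite{bnp} are therefore
\begin{equation}
\sigma_0=\frac{G_F^2s}{3\pi}R(s),\qquad
R_\tau=2\int_0^1d\zeta\,w(\zeta)R(\zeta m_\tau^2)+R^{(0)} .
\label{born}
\end{equation}
Here $w(\zeta)=(1-\zeta)^2(1+2\zeta)\,\theta(1-\zeta)$, and $R^{(0)}$ is the
contribution of spin-zero states, mainly $\pi$ and $K$. In the notation of
\cite{pl} the $\rho$ peak is
$2G_F^2g_\rho^2\cos^2\theta_c/(m_\rho\Gamma_\rho)=2.2\cdot10^{-38}\cm^2$.
The value given there is twice as large, which corresponds to a sum over the
electron spin in place of an average.

Three large logarithms appear at $O(\alpha)$. The first, $\ln M_Z$, is common
to all semileptonic processes \cite{sirlin} and is already contained in $R(s)$
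when this is taken from $\tau$ data. The second is fixed by mass factorization
\cite{kf}: for any hadronic final state
\begin{equation}
\sigma(s)=\sigma_0(s)+\frac{\alpha L}{2\pi}\int_0^1dz\,P(z)\,\sigma_0(zs)
+\ldots,\qquad P(z)=\Big[\frac{1+z^2}{1-z}\Big]_+ ,
\label{fact}
\end{equation}
where the omitted $O(\alpha)$ terms are finite as $m_e\to0$.

The third is $\ln(m_V/\Gamma_V)$ near a resonance $V$. It comes from soft
photons emitted in the production of $V$, because radiation in the decay and
its interference with production leave no such logarithm in an inclusive rate
\cite{fkm}. In the centre-of-mass frame the electron has rapidity $L/2$ and
the charged meson is at rest. The soft spectrum is then
$\beta\,d\omega/\omega$ with
\begin{equation}
\beta=\frac\alpha\pi(L-2).
\end{equation}
Exponentiating it and matching to (\ref{fact}), as is done for $W$ production
\cite{wh}, gives
\begin{equation}
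\sigma(s)=\int_0^1dz\Big[\beta(1-z)^{\beta-1}\Big(1+\frac34\beta\Big)
-\frac\beta2(1+z)\Big]\sigma_0(zs).
\label{rad}
\end{equation}
Terms of relative order $\alpha/\pi$ without a large logarithm are left out.
At fixed $s$ they depend on the structure of the meson.

The Breit--Wigner form of \cite{brdar} can be written as
$\sigma_0=A\,\mathrm{Im}[s_V/(s_V-s)]$, with $s_V=m_V^2-im_V\Gamma_V$ and
$A$ real. Put $\xi=s_V/s-1$ and $\lambda=\ln(1-s/s_V)$. Then
$\int_0^1dz/(\xi+1-z)=-\lambda$, and (\ref{rad}) becomes
\begin{equation}
\sigma=A\,\mathrm{Im}\Big\{\frac{s_V}{s_V-s}\Big[\Big(1+\frac34\beta\Big)
e^{\beta\lambda}+\frac\beta2\,\xi\big(1+(2+\xi)\lambda\big)\Big]\Big\},
\label{line}
\end{equation}
up to $O(\beta^2)$ terms that are not enhanced by $\lambda$. Values are listed
in Table~\ref{shape}. For a flux $\propto E_\nu^{-\gamma}$, Eq.~(\ref{rad})
multiplies the number of $\rho$ events by
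$1+\frac\beta2\int_0^1dz\,z^{\gamma-1}P(z)$. This is $0.96$ for the
atmospheric index $\gamma=3.69$ used in \cite{pl}.

\begin{table}[htb]
\caption{The ratio $\sigma/\sigma_0$ from Eq.~(\ref{line}).}
\label{shape}
\begin{center}
\begin{tabular}{lccccc}
\hline
$(s-m_V^2)/m_V\Gamma_V$ & $-1$ & $0$ & $1$ & $3$ & $5$\\ \hline
$\rho$ ($m=775$, $\Gamma=149$ MeV) & 0.95 & 0.96 & 1.01 & 1.10 & 1.15\\
$K^*$ ($m=892$, $\Gamma=51$ MeV) & 0.92 & 0.93 & 1.00 & 1.14 & 1.25\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Sum over all resonances.}

The terms missing from (\ref{rad}) become calculable once we sum over the
resonances with a suitable weight. Let $\beta_\tau=0.033$ be the value of
$\beta$ at $s=m_\tau^2$, and define $\tilde w=w-\frac12\beta_\tau h$, where
\begin{equation}
h(\zeta)=\int_0^1dz\,P(z)\,w(\zeta/z)
=2w\ln(1-\zeta)+(3\zeta^2-4\zeta^3)\ln\zeta-\zeta(1-\zeta).
\end{equation}
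With $E_\tau=m_\tau^2/2m_e=3.09\TeV$ we write the integrated hadronic cross
section as
\begin{equation}
\Sigma\equiv\int_0^{E_\tau}\frac{dE_\nu}{E_\nu}\,
\tilde w\Big(\frac{E_\nu}{E_\tau}\Big)\,\sigma
=\frac{G_F^2m_\tau^2}{6\pi}\Big[R_\tau-R^{(0)}+D\Big].
\label{rule}
\end{equation}
Here $R_\tau$ and $R^{(0)}$ are the measured, photon-inclusive ratios, and
(\ref{rule}) defines the correction $D$.

By (\ref{born}), $D$ vanishes at $\alpha=0$ whatever the strong dynamics. At
$O(\alpha)$ the factor containing $\ln M_Z$ is the same on both sides. The
electron mass drops out as well. Indeed, with $zs$ as the integration variable,
the $\ln m_e$ term of (\ref{fact}) integrated against $w$ becomes $\sigma_0$
integrated against $h$, and the second term of $\tilde w$ cancels it. These
statements hold for each hadronic channel separately.

To calculate $D$ we use the short-distance expansion, in the way that is
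standard for $R_\tau$ \cite{bl,bnp}. At $O(\alpha G_F^2)$ the hadronic part of
the forward $\bar\nu_ee$ amplitude has no crossed-channel cut, since
$\nu_ee^-$ cannot produce hadrons at this order. The difference
$\sigma(s)-\frac12\beta_\tau\int dz\,P(z)\sigma_0(zs)$, which (\ref{rule})
integrates against $w$, is thus the discontinuity of a function with only a
right-hand cut. The integral can be moved to the circle $|s|=m_\tau^2$, where
the double zero of $w$ suppresses the neighbourhood of the cut. We evaluate it
there in massless perturbative QCD. This is the usual assumption of
quark-hadron duality, applied here to a term that is already of order
$\alpha$. It neglects terms of order $\alpha\Lambda^2/m_\tau^2$, where
$\Lambda$ is a hadronic scale.

In Feynman gauge, sort the $O(\alpha)$ graphs of both processes by the number
of photon vertices on the hadronic side, as in the lattice treatments of
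$\tau$ decay \cite{lattice}.

1. Graphs with no such vertex contain the pure-QCD function
$\langle JJ^\dagger\rangle$.

2. Graphs with one vertex contain the pure-QCD three-point function
$T=\langle J\,J_{\rm em}J^\dagger\rangle$.

3. Graphs with two vertices only modify $\langle JJ^\dagger\rangle$. The change
of $\Pi^{(1)}$ cancels in $D$, because (\ref{born}) holds for an arbitrary
$R(s)$. The same is true of the short-distance coefficient of the weak
operator. The change of the longitudinal part contributes to $\tau$ decay only.
Since $J$ is covariantly conserved, $\partial\cdot J=\pm ieA\cdot J$, this
change is a photon loop integral over the pure-QCD function
$\langle JJ^\dagger\rangle$.

Hence $D$ is \emph{linear} in the two- and three-point functions of the
currents. Its kernels are built from lepton and photon lines and do not depend
on which theory supplies these functions.

Through first order in $a=\alpha_s/\pi$ both functions are conformally
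invariant, because the running of the coupling enters at $O(a^2)$. The
conformal three-point functions of conserved currents are classified
\cite{cft}, and the use of this classification to avoid two-loop calculations
is well established \cite{ef}. There are two parity-even structures, realized
by free fermions and free scalars, and one parity-odd structure, the anomalous
triangle. We call them $T_F$, $T_S$ and $T_A$, with each free theory normalized
to the two-point function of free quarks. The isovector part of $J_{\rm em}$
produces $T_F$ and $T_S$. The isoscalar part produces $T_A$, which has no
$O(a)$ correction \cite{jt}. Thus
\begin{equation}
T=c_FT_F+c_ST_S+T_A .
\label{T}
\end{equation}
The Ward identity ties $T$ to the two-point function and gives $c_F+c_S=1+a$.

A second condition comes from the angular distribution of the isospin produced
by $J$, which is linear in $T$ \cite{hm}. It is proportional to
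$1+\cos^2\theta$ for fermions and to $\sin^2\theta$ for scalars. In QCD at this
order the isospin is carried by the quark and the antiquark. The $\sin^2\theta$
part of their distribution is $C_F\alpha_s/2\pi$ times the Born rate, with
$C_F=4/3$ \cite{aemp}. Therefore
\begin{equation}
c_S=\frac23a,\qquad c_F=1+\frac13a .
\label{cs}
\end{equation}
As a check, $c_F/(c_F+c_S)=1-\frac23a$ and $1/(c_F+c_S)=1-a$ are the known
corrections to the unpolarized Bjorken and Gross--Llewellyn Smith sum rules
\cite{bbdm}. The $O(\alpha\alpha_s)$ problem is now reduced to finding $D$ at
$O(\alpha)$ for free massless fermions and for free massless scalars.

\section{Annihilation into free fermions and scalars.}

We begin with a fermion doublet of charges $e_u$ and $e_d=e_u-1$. The
$O(\alpha)$ correction to either process is a quadratic form in the charges. It
is fixed by the three cases in which the upper fermion, the lower fermion or
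the initial lepton is neutral:
\begin{equation}
\delta=\frac\alpha\pi\Big[d_V+e_u(d_S-d_V)+\frac34e_ue_d\Big].
\label{dip}
\end{equation}
The number $3/4$ is the familiar correction for a neutral current. After a
Fierz transformation the two charged fermions form a vector current when
$e_u=0$, with correction $d_V$, and a scalar current when $e_d=0$, with
correction $d_S$. The Standard Model result is obtained by subtracting a
regulator photon of mass $M_Z$ \cite{sirlin}. For $\tau$ decay the known
leptonic width \cite{bl} and Eq.~(\ref{bl}) give
\begin{equation}
d_V^\tau=\frac{25}8-\frac{\pi^2}2,\qquad
d_S^\tau-d_V^\tau=\frac32\ln\frac{M_Z^2}{m_\tau^2}+\frac78 .
\label{dtau}
\end{equation}

For annihilation $d_V$ is given in (\ref{mu}). To find $d_S-d_V$ we regard both
cases as deep inelastic scattering on the electron, with momentum transfer $q$
and $Q^2=-q^2=xys$:
\begin{align}
\sigma_V/\sigma_0&=3\int x\,dx\,dy\,
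\big[y^2F_1+(1-y)F_2/x-(y-\tfrac12y^2)F_3\big],\nonumber\\
\sigma_S/\sigma_0&=3\int x\,dx\,dy\;y^2F_S .
\label{dis}
\end{align}
In Born approximation $2F_1=F_2/x=F_3=F_S=\delta(1-x)$. Let $p$ and $l$ be the
momenta of the initial lepton and the photon, and let $v=pl/pq$. Real emission
adds
\[
\frac\alpha{2\pi}\int dv\,\frac{x^2+(1-v)^2}{v(1-x)}
\]
to $F_S$. It adds the same singular expression to $2F_1$, $F_2/x$ and $F_3$,
together with the finite terms $2+x$, $2+3x$ and $1+2x$ in units of
$\alpha/2\pi$ \cite{aemp}. After the $y$ integration in (\ref{dis}) these
combine to $3+3x$.

The common part depends on $y$ through $(\alpha/2\pi)P(x)\ln Q^2$, and
$\int dx\,xP=-\frac43$. The mean of $\ln y$ is $-\frac13$ in $\sigma_S$ and
$-\frac{11}6$ in $\sigma_V$.

In $4-2\epsilon$ dimensions and in units of $\alpha/4\pi$, the scalar and
vector vertex corrections are $-2/\epsilon^2-2$ and
$-2/\epsilon^2-3/\epsilon-8$, with a common factor $(\mu^2/Q^2)^\epsilon$.
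Their renormalized difference is $3\ln(\mu^2/Q^2)+6$. The regulator photon
subtracts $3\ln(\mu^2/M_Z^2)+\frac52$, which leaves
$3\ln(M_Z^2/Q^2)+\frac72$. The three contributions add up to
\begin{align}
2(d_S-d_V)&=\Big(3\ln\frac{M_Z^2}s+1+\frac72\Big)
-\frac43\Big(\frac{11}6-\frac13\Big)-\int_0^1dx\,x(3+3x)\nonumber\\
&=3\ln\frac{M_Z^2}s .
\label{dann}
\end{align}
With the sign of $F_3$ reversed, the same steps give
$\frac12(\frac89+\frac{10}9)=1$ for the difference between
$\bar\nu_ee\to\bar\nu_\mu\mu$ and $\nu_\mu e\to\nu_e\mu$. This agrees with the
value $\frac{43}{24}-\frac{19}{24}$ of \cite{tomalak}.

The mean of $\ln(m_\tau^2/s)$ with the weight $2w$ is $\frac{19}{12}$, and
$\int_0^1h\,d\zeta=-\frac23$. Since $R_\tau$ is normalized to the leptonic
width, $d_V^\tau$ cancels in it. Equations (\ref{dip}), (\ref{dtau}) and
(\ref{dann}) then give
\begin{equation}
\Big(\frac D{R_\tau}\Big)_{\rm fermions}
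=\frac\alpha\pi\Big(c_0+\frac32e_u\Big),\qquad
c_0=\frac{43}{24}-\frac{\pi^2}6+\frac{19}{18}-\frac43
=\frac{109}{72}-\frac{\pi^2}6 .
\label{DF}
\end{equation}
For quarks $e_u=\frac12+\frac16$, where $\frac16$ is the isoscalar charge. So
$T_F$, together with its two-point function, contributes $c_0+\frac34$, and
$T_A$ contributes $\frac14$.

We turn to scalars. Their isoscalar three-point function vanishes by charge
conjugation, so $D$ does not depend on their mean charge. We take one scalar
neutral, with momentum $p_0$, and the other charged, with momentum $p_1$. The
equation of motion of the initial lepton, of mass $m$, brings the amplitude to
the form $\bar u_\nu(m-2\slashed p_0)\Psi$, with no contact photon vertex and
with $\Psi=u(p)$ at tree level. For real emission
$\Psi=e[j\cdot\varepsilon+\slashed l\slashed\varepsilon/(2pl)]u$, where
$j=p_1/(p_1l)-p/(pl)$. The spin sum is $\sum\Psi\bar\Psi=e^2{\cal V}$ with
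\begin{equation}
{\cal V}=-j^2(\slashed p+m)+\slashed j+\frac{1-\epsilon-jp}{pl}\,\slashed l .
\label{V}
\end{equation}
The vertex graph has the numerator
$(\slashed p-\slashed l+m)(2\slashed p_1-\slashed l)u$ and gives
\begin{equation}
\delta\Psi=\frac\alpha{4\pi}\big[4pp_1(C_0-C_1)+2mC_1\slashed p_1\big]u .
\label{virt}
\end{equation}
Here $C_0$ is the scalar triangle \cite{ez}, and $C_1$ is the coefficient of
$p^\mu$ in the vector triangle. It is a difference of two bubbles with internal
masses $m$ and $0$, namely $2pp_1C_1=B_0((p-p_1)^2)-B_0(m^2)$. We use the
$\overline{\rm MS}$ scheme for both processes, so that the scheme cancels in
$D$.

For annihilation we put $m=0$ and $q=p_\nu-p_0$. Averaging (\ref{V}) over the
azimuth of the photon gives
\[
{\cal V}=\frac{2(1-v)}v\Big[\frac{1+x^2}{1-x}-\epsilon(1-x)\Big]\slashed p
+2(1-\epsilon)(\slashed q+x\slashed p).
\]
Let $W_1$ and $W_2$ be the structure functions that multiply $\slashed p$ and
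$\slashed q+x\slashed p$. Contraction with the neutral line, which is
proportional to $Q^2\slashed p_0$, yields
\begin{equation}
\sigma/\sigma_0=6\int x\,dx\;y\,dy\,\big[(1-y)W_1+xW_2\big].
\label{sann}
\end{equation}
In Born approximation $W_1=\delta(1-x)$. In units of
$(\alpha/2\pi)(\mu^2e^{\gamma_E}/ys)^\epsilon\,
\Gamma(1-\epsilon)/\Gamma(1-2\epsilon)$, real emission gives $W_2=1$ and
\begin{align*}
\int dx\,xW_1&=-\frac{1-\epsilon}{\epsilon(1-2\epsilon)}\int_0^1
\frac{x\,dx}{(1-x)^\epsilon}\Big[\frac{1+x^2}{1-x}-\epsilon(1-x)\Big]\\
&=\frac2{\epsilon^2}+\frac{29}{6\epsilon}+\frac{373}{36},
\end{align*}
while (\ref{virt}) adds $-2/\epsilon^2-2/\epsilon-4-\pi^2/3$. The remaining
pole $17/(6\epsilon)$ is the sum of the collinear pole $4/(3\epsilon)$ and the
ultraviolet pole $3/(2\epsilon)$. We subtract both, and restore $m_e$ through
the electron distribution \cite{pdf}
\[
\frac\alpha{2\pi}\Big[\frac{1+x^2}{1-x}
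\Big(\ln\frac{\mu^2}{m_e^2}-2\ln(1-x)-1\Big)\Big]_+ .
\]
Its second moment is
$(\alpha/2\pi)[-\frac43\ln(\mu^2/m_e^2)-\frac{17}9]$. In (\ref{sann}) the mean
of $\ln y$ is $-\frac56$, and $W_2$ contributes one unit. The rational terms
sum to $\frac{229}{36}+\frac{85}{36}+1-\frac{17}9=\frac{47}6$, so that
\begin{equation}
\delta_{\rm scalars}=\frac\alpha\pi
\Big[d_V+\frac34\ln\frac{\mu^2}s+\frac{17}8\Big].
\label{Sann}
\end{equation}

For the decay we put $m=\mu=1$. Let $z$ and $zt$, with $0<z,t<1$, be the
light-cone components of $p_1+l$ in the $\tau$ rest frame. The neutral pair has
momentum $k$ with $k^2\equiv r=(1-z)(1-zt)$. Integrating over its internal
phase space gives a matrix proportional to ${\cal N}=(1+4r)\slashed k-4r$. At
tree level $t=0$, and the normalized spectrum is $3zb\,dz$ with $b=1-3r+4r^2$.
A change of $m$ in the weak vertex adds a term proportional to $z(1-3r)$, whose
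integral is zero. The renormalization of this mass therefore does not affect
the width.

We split the radiative phase space at $t=\eta\ll1$, and quote finite parts in
units of $\alpha/4\pi$. For $t<\eta$ the soft and collinear photons give,
respectively,
\[
-4\ln^2(\eta z)-4\ln(\eta z)-\frac{\pi^2}6,\qquad
2\ln^2(\eta z^2)-4\ln(\eta z^2)+8-\pi^2 .
\]
These are the integrated one-loop shape and jet functions of \cite{scet}. From
the jet function we have removed $\ln(\eta z^2)-1$, the contribution of the
term by which the fermion splitting function exceeds the scalar one. In
(\ref{virt}) we have $2pp_1=z$, $C_1=(\ln z)/r$ and
$2zC_0=-2\ln^2z-2\Li(r)-\pi^2/12$. The $\tau$ wave function renormalization
adds $-4$ to the rate. The sum is
\[
-2\ln^2\eta-8\ln\eta-12\ln z-4\Li(r)
+\frac{4z\ln z}r\Big(\frac1b-1\Big)+4-\frac{4\pi^2}3 .
\]
With the weight $3zb$, the means of $\ln z$, $\Li(r)$ and the term containing
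$b$ are $-\frac7{12}$, $\frac{\pi^2}6-\frac{175}{144}$ and $-\frac53$. This
region thus gives
\begin{equation}
-2\ln^2\eta-8\ln\eta+\frac{511}{36}-2\pi^2 .
\label{below}
\end{equation}

The region $t>\eta$ gives
$6\int z^2(1-t)\,dz\,dt\,d\omega\,\frac14\mathrm{tr}\,{\cal NV}$, where
$\omega=2pl$ runs from $zt$ to $z$ and
\begin{align*}
\tfrac14\mathrm{tr}\,{\cal NV}={}&
\frac{4(\omega-zt)(z-\omega)}{\omega^2z^2t}
\Big[1-\frac z2(1+t)(1+4r)\Big]\\
&+(1+4r)\Big[\frac{z(2+2t-zt)}\omega-1-\frac{2z^2t}{\omega^2}\Big].
\end{align*}
The integrals over $\omega$ and $z$ are elementary and leave
\begin{align}
-\int_\eta^1&dt\,(1-t)\Big\{\frac4t\big[(1+t)\ln t+2(1-t)\big]
\Big(1-\frac{7t}5+\frac{3t^2}5\Big)\nonumber\\
&+\big[2(1+t)\ln t+3(1-t)\big]\Big(\frac{27}{10}-\frac{4t}5\Big)
-\Big(2-\frac{4t}7\Big)t\ln t\Big\}\nonumber\\
&=2\ln^2\eta+8\ln\eta+\frac{104}9 .
\label{above}
\end{align}
The cutoff cancels between (\ref{below}) and (\ref{above}), whose sum is
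$\frac{103}4-2\pi^2$. At $\mu=m_\tau$ this means
\begin{equation}
\delta^\tau_{\rm scalars}=\frac\alpha\pi\Big[d_V^\tau+\frac{53}{16}\Big].
\end{equation}
The last two terms of (\ref{Sann}), averaged with $2w$, give
$\frac{19}{16}+\frac{17}8=\frac{53}{16}$ as well. Hence
\begin{equation}
\Big(\frac D{R_\tau}\Big)_{\rm scalars}=\frac\alpha\pi\,c_0 .
\label{DS}
\end{equation}

\section{Hadronic cross sections.}

We combine (\ref{DF}) and (\ref{DS}) according to (\ref{T}):
\[
\frac D{R_\tau}=\frac\alpha\pi\,
\frac{c_F(c_0+\frac34)+c_Sc_0+\frac14}{1+a}
=\frac\alpha\pi\Big(c_0+1-\frac34a\Big).
\]
The correction to the sum rule (\ref{rule}) is therefore
\begin{equation}
\boxed{\;D=R_\tau\,\frac\alpha\pi\Big[\frac{181}{72}-\frac{\pi^2}6
-\frac34\,\frac{\alpha_s}\pi\Big]\;}
\label{main}
\end{equation}
up to terms of order $\alpha\alpha_s^2$, $\alpha\Lambda^2/m_\tau^2$ and
$\alpha^2L^2$.

For the numerical value we use the averages $R_\tau=3.635\pm0.008$,
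$B_e=(17.815\pm0.023)\%$ and $B_\pi+B_K=(11.51\pm0.05)\%$ \cite{hflav}. The
spin-zero continuum is dominated by the $K\pi$ $S$-wave, with a branching
fraction near $4\cdot10^{-4}$ \cite{jpp}. Allowing $0.003\pm0.002$ for the
whole continuum, we have $R^{(0)}=0.649\pm0.004$.

For $a=0.10$, Eq.~(\ref{main}) gives $D=0.007$. We have not calculated the
power corrections to $D$. To estimate them we take the largest power term of
the Born rate, which is $R^{(0)}$, and multiply it by $3\alpha/\pi$. This gives
$\pm0.005$. The $W$ propagator ($3m_\tau^2/5M_W^2$) and the second-order
logarithms ($\sim2\beta_\tau^2/9$) are relative effects of about
$3\cdot10^{-4}$. We obtain
\begin{equation}
\Sigma=(2.656\pm0.008_{\rm exp}\pm0.005_{\rm th})\cdot10^{-38}\cm^2 ,
\label{number}
\end{equation}
where the experimental errors are treated as independent.

A single spin-one channel $X$ contributes $(G_F^2m_\tau^2/6\pi)B_X/B_e$, up to
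a relative $O(\alpha/\pi)$ term without large logarithms. Table~\ref{parts}
shows the composition of $\Sigma$. The $\rho$ and $K^*$, the two light
resonances whose rates were given in \cite{pl,brdar}, supply only half of it.

\begin{table}[htb]
\caption{Contributions to $\Sigma$ in units of $10^{-38}\cm^2$.}
\label{parts}
\begin{center}
\begin{tabular}{ccccc}
\hline
$\pi\pi$ ($\rho$) & $K\pi$ ($K^*$) & $3\pi$ ($a_1$) & all others & total\\
\hline
1.27 & 0.06 & 0.91 & 0.42 & 2.66\\ \hline
\end{tabular}
\end{center}
\end{table}

The sum rule can be used to normalize a flux. No neutrino leaves the
annihilation vertex, so the hadrons and photons carry the whole energy $E_\nu$.
Suppose that the time-integrated flux is $N\phi(E_\nu)$, with a known shape
$\phi$ covering the range of (\ref{rule}), and that the target holds $N_e$
electrons. Give each hadronic event the weight $\tilde w/(E_\nu\phi)$. The
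expected sum of the weights is then $N_eN\Sigma$, and no line shape is needed.
For an unpolarized muon beam of energy $E_\tau$ the angle-integrated
$\bar\nu_e$ spectrum is proportional to $w$ at tree level, and the weight is
essentially $1/E_\nu$.

Finally, (\ref{main}) determines the cross section for light hadrons above the
resonances. Let $K(s)=1+a+\ldots$ be the pure QCD factor in $R(s)$, and let
$K_\tau$ be its average with the weight $2w$. Through $O(\alpha\alpha_s)$ the
electromagnetic correction depends on $s$ only through two logarithms. In units
of $\alpha/\pi$ they are $-\frac23L$, by (\ref{fact}), and
$(1-a/4)\ln(M_Z^2/s)$ \cite{sirlin}. The constant is fixed by requiring that
the weighted average reproduce (\ref{main}). This gives
\begin{equation}
\sigma=\frac{G_F^2s}{3\pi}\,R_\tau\frac{K(s)}{K_\tau}
\Big\{1+\frac\alpha\pi\Big[\Big(1-\frac a4\Big)\ln\frac{m_\tau^2}s
-\frac23L+\frac{29}{24}-\frac{\pi^2}6-\frac{17}{48}\,a\Big]\Big\},
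\label{cont}
\end{equation}
for $\Lambda^2\ll s\ll M_W^2$, with power corrections neglected in both
$\sigma$ and $R_\tau$. Any perturbative calculation of $R_\tau$, such as
\cite{chen}, is carried over to annihilation by this formula.

\section{Conclusions.}

The weighted integral of $\sigma(\bar\nu_ee^-\to\mathrm{hadrons})$ over the
resonance region is $2.66\cdot10^{-38}\cm^2$, with an estimated uncertainty
below $0.4\%$. It includes every vector and axial-vector state and requires no
meson couplings, widths or form factors. Its relation to $\tau$ decay is exact
in pure QCD, and the electromagnetic correction is given through
$O(\alpha\alpha_s)$ by (\ref{main}). The $\alpha\alpha_s$ term is only
$0.02\%$, so the error is set by the $\tau$ branching fractions and by the
uncalculated power corrections to the $O(\alpha)$ term. Equation (\ref{cont})
gives the continuum to the same order.

For individual resonances we have included the logarithmically enhanced
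corrections. They lower the $\rho$ and $K^*$ peaks by $4\%$ and $7\%$ and raise
the upper tails by $10$--$25\%$. The non-logarithmic $O(\alpha)$ term of a
single resonance remains unknown. Atomic binding has to be added for heavy
targets, and annihilation on relic neutrinos has not been considered here.

\end{document}
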